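\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cQ}{{\cal Q}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cW}{{\cal W}}
\newcommand{\sa}{{\sf a}}
\newcommand{\sn}{{\sf n}}
\newcommand{\sm}{{\sf m}}
\newcommand{\sx}{{\sf x}}
\newcommand{\Sigb}{\bar\Sigma}

\begin{document}

\begin{center}
{\Large\sc Pregeometrical Open RNS Superstring\\[2mm]
Field Theory and the Creation of D-branes}\\[5mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We construct a pregeometrical action for open Ramond-Neveu-Schwarz (RNS) superstring field theory. It has no open string excitations and can be written $d=10$ covariantly with GSO(+) string fields only. Every static system of non-BPS D-branes and coincident brane-antibrane pairs is obtained as an explicit classical solution, with finite Fock space coefficients and the correct energy. Expansion around the solution reproduces the complete action of that system, including its Ramond and GSO($-$) sectors. The construction also gives solutions of Berkovits' theory itself which create such systems, even on a single BPS D-brane, or replace one by another.
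\end{abstract}

\section{Introduction}

D-branes can disappear by tachyon condensation \cite{Sen}. One therefore expects a formulation of open string field theory (SFT) which starts without D-branes and produces them as classical solutions. Purely cubic SFT \cite{HLRS} and vacuum SFT \cite{RSZ} were proposed with this aim for the bosonic string.

For the superstring, Kluso\v{n} \cite{Kluson} replaced the BRST operator $Q$ in Berkovits' Neveu-Schwarz (NS) action \cite{B95} by a pure ghost operator $Q_0$. Sakaguchi \cite{Saka} extended this to the $d=8,4$ covariant RNS theories of \cite{B01}. He recovered their equations of motion from formal solutions built on the identity string field. A derivation of the actions and the inclusion of non-BPS branes were left open. The state space is the same before and after the shift, and no brane tension is obtained.

\medskip

Much has been learned since. Kunitomo and Okawa found a $d=10$ covariant RNS action \cite{KO}, and Erler found the tachyon vacuum of Berkovits' theory \cite{Erler}. Erler and Maccaferri constructed bosonic solutions for arbitrary D-brane systems \cite{EM1}, and removed their associativity anomalies by introducing flag states \cite{EM2}. Static backgrounds of the cubic superstring theory were treated in \cite{EMN}. That paper left the analogous problem in Berkovits' theory open, because Erler's solution does not keep the boundary condition changing operators far enough apart. The earlier solutions of \cite{NO} require these operators to have regular products. To our knowledge the problem has remained unsolved.

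\medskip

In this paper we solve it for uncharged branes, and use the solution to give a pregeometrical formulation of the complete RNS theory. Call a D-brane system \emph{neutral} if it is a finite collection of non-BPS branes and coincident brane-antibrane pairs. The members may have different dimensions and positions. Write $M_\sn$ for the mass of a system $\sn$ times the time interval. For the static backgrounds specified in section 2 we show the following.
\begin{enumerate}
\item[I.] One action, with no open string excitations, has an explicit solution for every neutral $\sn$. Around it the action is exactly $-M_\sn$ plus the complete RNS action of $\sn$, once fields without physical states are set to zero. Doing so solves the equations of those fields.
\item[II.] Let $\sx$ be any D-brane system, and let $\sm,\sn$ be neutral or empty. Berkovits' theory on $\sx\oplus\sm$ has an explicit solution with action $M_\sm-M_\sn$. Its fluctuations give, in the same sense, the complete RNS action of $\sx\oplus\sn$.
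\end{enumerate}
In particular, the GSO(+) theory on one BPS D9-brane already contains non-BPS branes. The extension by GSO($-$) fields anticipated in \cite{Saka} is not needed.

We take the tachyon vacuum from \cite{Erler}, and the intertwining ansatz and the flag surfaces from \cite{EM1,EM2}. The main new ingredient is a flag carrying an antighost. It embeds the tachyon vacuum of $\sn$ directly into the \emph{perturbative} vacuum of another brane, which need not have a tachyon. The closed string background is held fixed, and we work classically with the usual worldsheet definition of the star product.

Section 2 sets up the RNS action and reviews the tachyon vacuum. In section 3 we introduce the pregeometrical action, construct the solutions and derive I and II. Section 4 summarizes the results and their limits.

\section{Open RNS Superstring Field Theory and the Tachyon Vacuum}

We consider a type II background whose matter theory is a product of flat non-compact directions, including time, and a compact unitary theory. D-branes are static, flat in the non-compact directions, and compatible with this product. We fix a reference boundary condition $\sa$. We assume that one brane of $\sa$ extends along all the non-compact directions occupied by the target system $\sn$. For a D9-brane this is no restriction.

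Let $\cH_{\sa\sn}$ be the large Hilbert space of GSO projected strings between $\sa$ and $\sn$. With the standard internal Chan-Paton factors \cite{BSZ}, these spaces form a graded associative algebra. The operators $Q$ and $\eta\equiv\eta_0$ are anticommuting odd derivations. The trace is graded cyclic and vanishes on $Q$-exact and $\eta$-exact fields.

A \emph{background field} is an NS field $\Psi$ of ghost number one and picture zero with $\eta\Psi=0$ and $Q\Psi+\Psi^2=0$. It defines a kinetic operator
\begin{equation}
DX=QX+\Psi X-(-1)^XX\Psi .
\label{D}
\end{equation}
On a stretched string, each $\Psi$ is the background field of the corresponding end.

\subsection{The action}

We need a form of the RNS action which involves only $D$, $\eta$, the product and the trace. Let $g$ be an invertible NS field of zero ghost number and picture, and let $g(t)$ be a path from $1$ to $g$. As Ramond field we take a path $\psi(\tau)$, $0\le\tau\le1$, of odd states of ghost number one and picture $-\frac12$, subject to
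\begin{equation}
D\psi(0)=0,\qquad \eta\omega=0,\qquad \omega\equiv g^{-1}\psi(1)g .
\label{bc}
\end{equation}
The action is
\begin{equation}
S_D[g,\psi]=\int_0^1\!dt\,\Tr\big[g^{-1}\partial_tg\;\eta(g^{-1}Dg)\big]
+\frac12\int_0^1\!d\tau\,\Tr\big[\psi\,\partial_\tau\psi\big].
\label{S}
\end{equation}
The first term is Berkovits' action, whose variation is $\Tr[g^{-1}\delta g\,\eta(g^{-1}Dg)]$ (see \cite{Erler}). The second is modelled on Floer's functional for the intersection of two Lagrangian submanifolds \cite{Floer}.

Varying the second term produces the boundary term $\frac12\Tr[\psi\,\delta\psi]\big|_0^1$. The operator $\eta$ and every $D$ used below have no cohomology in the large Hilbert space. Hence $\Tr[\psi(0)\delta\psi(0)]=\Tr[\omega\,\delta\omega]=0$, and only the variation of $g$ in $\psi(1)=g\omega g^{-1}$ contributes:
\begin{equation}
\delta S_D=\Tr\big[g^{-1}\delta g\,\big(\eta(g^{-1}Dg)-\omega^2\big)\big]
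+\int_0^1\!d\tau\,\Tr[\delta\psi\,\partial_\tau\psi].
\label{dS}
\end{equation}
On shell $\psi$ is constant and
\begin{equation}
\eta(g^{-1}Dg)=\omega^2,\qquad D(g\omega g^{-1})=0,\qquad\eta\omega=0 .
\end{equation}
For $D=Q$ these are the $d=10$ covariant equations of \cite{B01}, up to $\omega\to i\omega$.

The action (\ref{S}) also contains the action of \cite{KO} off shell. That theory uses a BPZ even operator $\Xi$ with $\{\eta,\Xi\}=1$ and $\Xi^2=0$ (see also \cite{EOT}). Its Ramond field is $\Psi_R={\sf X}\tilde\Psi$, where ${\sf X}=\{Q,\Xi\}$ and $\tilde\Psi={\sf Y}\Psi_R$ is in the small Hilbert space. The dressed field ${\cal F}\Psi_R$ of \cite{KO} differs from $\Psi_R$ by a $\Xi$-exact state, obeys $\eta(g^{-1}{\cal F}\Psi_R\,g)=0$, and equals $\Psi_R$ at $g=1$. Take the straight path from $\psi(0)=Q\Xi\tilde\Psi=\Psi_R-\Xi Q\tilde\Psi$ to $\psi(1)={\cal F}\Psi_R$. Two $\Xi$-exact states are orthogonal, so the Ramond term becomes
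\begin{align}
&\tfrac12\Tr[\Psi_R\,\Xi Q\tilde\Psi]+\tfrac12\Tr[\Psi_R\,{\cal F}\Psi_R]\nonumber\\
&\qquad=-\tfrac12\langle\!\langle\Psi_R,{\sf Y}Q\Psi_R\rangle\!\rangle
-\int_0^1\!dt\,\Tr\big[\partial_tg\,g^{-1}({\cal F}\Psi_R)^2\big].
\label{KO}
\end{align}
Here we used $\langle\!\langle X,Y\rangle\!\rangle=\Tr[(\Xi X)Y]$ at $g=1$ and then integrated (\ref{dS}) along $g(t)$. The last term of (\ref{dS}) drops out because both of its factors are $\Xi$-exact. The right-hand side of (\ref{KO}) is the Ramond part of the Kunitomo-Okawa action.

Finally, let $g_0$ be an NS solution, $\eta(g_0^{-1}Dg_0)=0$. Let $D'$ be the kinetic operator with $g_0^{-1}Dg_0$ added to the background field. Then
\[
(g_0h)^{-1}D(g_0h)=h^{-1}D'h+g_0^{-1}Dg_0,\qquad
D(g_0Xg_0^{-1})=g_0(D'X)g_0^{-1}.
\]
Running first from $1$ to $g_0$ and then to $g_0h$, we obtain
\begin{equation}
S_D[g_0h,\,g_0\psi g_0^{-1}]=S_D[g_0,0]+S_{D'}[h,\psi].
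\label{shift}
\end{equation}

\subsection{The tachyon vacuum}

On a neutral system there is an odd Chan-Paton matrix of square one. Multiplied by it, the GSO($-$) ghosts $\gamma$ and $\gamma^{-1}$ are allowed string fields. Let $K,B,c$ be the usual fields of the sliver frame, in which $\Omega^s=e^{-sK}$ is a vertical strip of width $s$. Put
\begin{equation}
\zeta=\gamma^{-1}c,\qquad V=\tfrac12\gamma^{-1}\partial c,\qquad A=\frac{B}{1+K}.
\end{equation}
Erler's solution and its inverse are \cite{Erler}
\begin{equation}
u=(1+\zeta)\big(1+(Q\zeta)A\big),\qquad
u^{-1}=\Big(1-Q\zeta\,\frac{B}{1+K+V}\Big)(1-\zeta).
\label{u}
\end{equation}
We use the following properties of this solution:
\begin{equation}
u^{-1}Qu=\Psi_\sn\equiv c-(Qc)A,\qquad
QA+\{\Psi_\sn,A\}=1,\qquad
S_Q[u,0]=M_\sn .
\label{tv}
\end{equation}
Only the disk partition function of the matter theory enters the last equation, so it holds for any neutral $\sn$. The field $\Psi_\sn$ is a background field. As a path we take $u(t)=1-t+tu$. Its inverse has a form like (\ref{u}), with denominator $1-t+t^2+K+tV$. The expansion in $V$ terminates in any given correlator by conservation of $bc$ ghost number.

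We make one change, applied to $c$ in \cite{EM2}. All the holomorphic insertions $c,\gamma,\gamma^{-1}$ are placed at a common height $y>0$ above the boundary. Their operator products and their commutators with $K$ and $B$ are unchanged. So are their traces, since $z\to z+iy$ is a conformal automorphism of the doubled cylinder. Thus (\ref{tv}) still holds.

Let $\cW$ be the algebra generated by these lifted insertions and their derivatives, together with $(\mu+K)^{-1}$ and $B(\mu+K)^{-1}$ for $\mu>0$. Using $B^2=0$ and $\{B,c\}=1$, each term can be written with at most one $B$. This $B$ lies in a strip whose width is integrated over.

\subsection{A limitation of the pure ghost action}

The action of \cite{Saka} consists of Berkovits' NS term with $Q\to Q_0=-\oint b\gamma^2$, and of the traces of $g^{-1}(Q_0\bar\Psi)g(\eta\Psi)$, $\bar\Psi(Q_0\bar\Psi)^2$ and $\Psi(\eta\Psi)^2$. In this subsection only, $\Psi$ and $\bar\Psi$ are the fields of that paper. The $bc$ ghost number $N$ is additive under the product. The operator $Q_0$ has $N=-1$, and the trace requires $N=3$. Under
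\begin{equation}
g\to\lambda^Ng,\qquad\Psi\to\lambda^{N+1/3}\Psi,\qquad\bar\Psi\to\lambda^{N-1/3}\bar\Psi
\end{equation}
every term is therefore multiplied by $\lambda^4$. The action then vanishes at any stationary point where it is finite and differentiable along this scaling. To obtain D-brane tensions we need a different kinetic operator.

\section{Pregeometrical Formulation}

We first recall how D-branes are produced in bosonic SFT, and then turn to the superstring.

\subsection{The bosonic intertwining solution}

In \cite{EM1,EM2} one starts at the tachyon vacuum of the reference brane. Suppose that stretched string fields $\Sigma,\Sigb$ satisfy $\Sigb\Sigma=1$ and are closed under (\ref{D}), with a tachyon vacuum at each end. Then $X\mapsto\Sigma X\Sigb$ maps solutions around the tachyon vacuum of the target to solutions around that of the reference brane. The image of $-\Psi_{\rm tv}$ describes the target brane.

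\subsection{The pregeometrical action and its expansion}

Give the boundary condition $\sa$ two Chan-Paton labels which differ by one unit of ghost number, as for the graded branes of \cite{Laz}. String fields are $2\times2$ supermatrices over $\cH_{\sa\sa}$, the trace includes the supertrace, and ghost number means the total one. The constant matrices
\begin{equation}
d=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad
\bar d=\begin{pmatrix}0&0\\1&0\end{pmatrix}
\end{equation}
are odd, have ghost numbers $1$ and $-1$, and obey $d^2=0$ and $\{d,\bar d\}=1$. Our pregeometrical action is
\begin{equation}
S_{\rm pre}=S_\cQ[g,\psi],\qquad \cQ X=QX+dX-(-1)^XXd .
\label{pre}
\end{equation}
Since $\cQ\bar d=1$ and $\eta\bar d=0$, the operator $\cQ$ has no cohomology even in the small Hilbert space. There are no physical open strings in either sector. If $\sa$ is a BPS D9-brane in flat space, the action is $d=10$ covariant and contains only GSO(+) fields.

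Give a neutral system $\sn$ the background field $\Psi_\sn$. We write $\cQ$ also for (\ref{D}) on strings with one or both ends on $\sn$, so that $\cQ A=1$. Suppose that we have stretched fields $\Sigma,\Sigb$ of zero ghost number and picture such that
\begin{align}
(A)\qquad&\Sigb\Sigma=1,\nonumber\\
(B)\qquad&\cQ\Sigma=\cQ\Sigb=0,\qquad\eta\Sigma=\eta\Sigb=0,\label{ABC}\\
(C)\qquad&\Tr[\Sigma X\Sigb]=\Tr X\qquad\text{for }X\in\cH_{\sn\sn}.\nonumber
\end{align}
They are constructed in section 3.3. The map $\iota(X)=\Sigma X\Sigb$ then preserves products and traces and commutes with $\cQ$ and $\eta$. Define
\begin{equation}
g_0=1+\iota(u^{-1}-1),\qquad g_0^{-1}=1+\iota(u-1).
\label{g0}
\end{equation}
From $Qu^{-1}=-\Psi_\sn u^{-1}$ we get $\cQ u^{-1}=-u^{-1}\Psi_\sn$, and so
\begin{equation}
g_0^{-1}\cQ g_0=\iota(u\,\cQ u^{-1})=-\iota(\Psi_\sn).
\end{equation}
This is annihilated by $\eta$. Hence $g_0$ is a classical solution.

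To evaluate its action, use the image under $\iota$ of the path $u^{-1}u(1-t)$. The result is the action $S_\cQ[u^{-1},0]$ on $\sn$. By (\ref{shift}) and (\ref{tv}),
\begin{equation}
S_{\rm pre}[g_0,0]=S_Q[uu^{-1},0]-S_Q[u,0]=-M_\sn .
\label{energy}
\end{equation}

The kinetic operator $\cQ'$ around $g_0$ has background field $d-\iota(\Psi_\sn)$. The second term cancels the $\Psi_\sn$ in $\cQ X$, which gives
\begin{equation}
\cQ'\iota(X)=\iota(QX).
\end{equation}
For any configuration $(h,\psi)$ of the theory on $\sn$, set $\hat h=1+\iota(h-1)$. Then
\[
\hat h^{-1}\cQ'\hat h=\iota(h^{-1}Qh),\quad
\hat h^{-1}\partial_t\hat h=\iota(h^{-1}\partial_th),\quad
\hat h^{-1}\iota(\psi)\hat h=\iota(h^{-1}\psi h).
\]
In particular $(\hat h,\iota(\psi))$ obeys (\ref{bc}). Equations (\ref{shift}), (\ref{energy}) and $(C)$ give the off-shell identity
\begin{equation}
\boxed{\;S_{\rm pre}\big[g_0\hat h,\;g_0\,\iota(\psi)\,g_0^{-1}\big]=-M_\sn+S^{(\sn)}_Q[h,\psi].\;}
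\label{main}
\end{equation}

It remains to treat the other fluctuations. The projectors $P=\Sigma\Sigb$ and $P^\perp=1-P$ are closed under $\cQ$, $\cQ'$ and $\eta$. They split a fluctuation into four blocks. The $PP$ block is the image of $\iota$, with inverse map $Y\mapsto\Sigb Y\Sigma$. On a configuration in this block, the expressions multiplying the variations in (\ref{dS}) lie in the same block. The equations for the other three blocks therefore hold identically.

Moreover, $\iota(\Psi_\sn)$ annihilates $P^\perp$ from both sides, so
\begin{equation}
\cQ'\big(P^\perp\bar d\,P^\perp\big)=P^\perp .
\end{equation}
A closed state with $X=P^\perp X$ thus equals $\cQ'(P^\perp\bar d\,X)$, and similarly for $X=XP^\perp$. This homotopy is in the small Hilbert space, so the three blocks contain no physical states. Statement I follows once (\ref{ABC}) is solved.

\subsection{Construction of the intertwining fields}

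We use the flag surfaces of \cite{EM2}. Fix $\ell>0$. For a Fock state $\varphi\in\cH_{\sa\sn}$, the flag $F[\varphi]$ consists of the positive imaginary axis of the sliver frame and the half-strip
\[
{\rm Re}\,z\ge0,\qquad0\le{\rm Im}\,z\le\ell .
\]
The half-strip lies on its own sheet and has $\varphi$ inserted at its far end. Its lower edge carries $\sa$ and its upper edge carries $\sn$. The left half-string is the whole imaginary half-axis. The right half-string is the part above the point $i\ell$, which we call the \emph{tip}. The antiflag $\bar F[\bar\varphi]$, with $\bar\varphi\in\cH_{\sn\sa}$, is the mirror image. Contour deformation gives
\begin{equation}
QF[\varphi]=F[Q\varphi],\qquad\eta F[\varphi]=F[\eta\varphi],
\end{equation}
and likewise for $\bar F$. All our $\varphi,\bar\varphi$ are NS states of zero picture and momentum in the small Hilbert space.

Products of surfaces are defined by gluing, and the product of two superpositions is the superposition of the glued surfaces. The surface for $\bar F F$ is pinched. We evaluate it as the limit $\epsilon\to0$ of $\bar F\,\Omega^\epsilon F$, at fixed values of the other widths.

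\paragraph{The pinched product.}
In $\bar F[\bar\varphi]\,\Omega^\epsilon F[\varphi]$ the half-strips form one infinite strip. It communicates with the rest of the surface through a window of width $\epsilon$ in its upper edge. Measured in units of $\epsilon$, the neighbourhood of the window has a fixed shape and no insertions. It is joined to the strip, and to the rest of the surface, by two annular sectors whose moduli diverge like $\log(1/\epsilon)$. This remains true if other tips touch the window, since only the opening angle of the second sector changes. The lifted ghosts stay at a distance of at least $y$. Any $B$ lies in a strip of positive width and can be kept away as well.

The infinite strip prepares a state $\rho$ of ghost number ${\rm gh}\,\bar\varphi+{\rm gh}\,\varphi$. In each sector, a component of weight $h$ is multiplied by $\epsilon^{\kappa h}$ with $\kappa>0$.

Suppose that the ghost number is at most zero. At zero picture, each $c$ or $\gamma$ creation operator has weight at least $-1$, and each $b$ or $\beta$ creation operator has weight at least $\frac32$. There are at least as many of the latter, so every ghost state other than the $SL(2,\mathbb R)$ vacuum has positive weight. By our assumption on $\sa$, the state $\rho$ has zero momentum in the non-compact Neumann directions. Its matter weights are then discrete and non-negative, and weight zero means a constant Chan-Paton matrix. The total central charge vanishes, so the vacuum passes through the window with coefficient one. We conclude that
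\begin{equation}
\bar F[\bar\varphi]\,F[\varphi]=\rho_0\qquad\text{if}\quad{\rm gh}\,\bar\varphi+{\rm gh}\,\varphi\le0,
\label{node}
\end{equation}
where the constant matrix $\rho_0$ is the weight zero part of $\rho$. We need three consequences.
\begin{enumerate}
\item[(i)] The product vanishes at negative ghost number.
\item[(ii)] The matter factor of $\rho_0$ is the BPZ product of the matter parts of $\bar\varphi$ and $\varphi$, divided by a disk partition function. It vanishes unless their matter weights agree.
\item[(iii)] The relation obtained from (\ref{node}) by applying $Q$ with the Leibniz rule also holds. Indeed, the strip then prepares $Q\rho$. Since $Q$ commutes with propagation through the window, the limit is $Q\rho_0=0$.
\end{enumerate}
Property (iii) is what excludes a divergence at ghost number one, where states of negative weight exist.

\paragraph{The choice of flags.}
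For each elementary brane $\sn_i$ of $\sn$, choose a non-zero GSO even matter state $\sigma_i$ stretched between the distinguished brane of $\sa$ and $\sn_i$. Take the weights $h_i\ge0$ pairwise different. Both the parity and the weights can be adjusted with oscillators of the time direction.

The matter generator $L^m_{-2}$ is injective, since only its term $\alpha^0_{-1}\alpha^0_{-1}$ raises the number of $\alpha^0_{-1}$ oscillators by two. We can therefore choose a matter state $\bar\sigma_i$ of weight $h_i+2$ with
\begin{equation}
\bar F[\bar\sigma_i]\,F[L^m_{-2}\sigma_i]=1_{\sn_i}.
\end{equation}
With $e=(1,0)^T$, so that $de=0$, define
\begin{equation}
f=e\sum_iF[b_{-2}\sigma_i],\qquad\bar f=\sum_i\bar F[\bar\sigma_i]\,e^T .
\label{f}
\end{equation}
Their ghost numbers are $-1$ and $0$. They satisfy
\begin{equation}
\bar f f=0,\qquad\bar f\,Qf=1,\qquad(Q\bar f)f=-1,\qquad(Q\bar f)(Qf)=0 .
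\label{cuntz}
\end{equation}

The first relation is (i). For the second, note that $Q(b_{-2}\sigma_j)=L_{-2}\sigma_j-b_{-2}Q\sigma_j$ has ghost number zero and total weight $h_j+2$. Its component along the ghost vacuum is $L^m_{-2}\sigma_j$. All other components have positive ghost weight, and matter weight at most $h_j+1$. By (ii), the diagonal entries of $\bar f\,Qf$ are $1_{\sn_j}$. Order the weights as $h_1<h_2<\cdots$. Then the $ij$ entry vanishes for $i>j$, so $\bar f\,Qf$ is a constant triangular matrix with unit diagonal. We multiply $\bar f$ on the left by its inverse and keep the same name. This gives the second relation. The last two follow from the first two by (iii).

\paragraph{Finiteness.}
Consider a correlator of Fock states with fields of the form $FX\bar F$. Here $F$ is $f$ or $Qf$, $\bar F$ is $\bar f$ or $Q\bar f$, and $X$ is a product of elements of $\cW$ and Fock states. Each pinch is removed separately by (\ref{cuntz}), and the result does not depend on the order. Hence the product is associative and the trace is cyclic. If no flag is left, we have an ordinary correlator on $\sn$. Otherwise each antiflag is separated from the next flag by at least one Fock state, and the surface is a smooth disk. We must check the integrals over widths.

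When the width $s$ of some $X$ tends to zero, two tips merge. Near them a uniformizing coordinate $w$ in the upper half plane is given by
\begin{equation}
z-i\ell=\delta^2w-\tfrac13w^3,\qquad s=\tfrac43\delta^3,
\end{equation}
with the tips at $w=\pm\delta$. This chart is glued to the rest of the surface by a map which is regular at $\delta=0$. So the surface does not degenerate. The boundary condition changing operators stay apart, at the far ends of different half-strips, and the lifted ghosts stay away from the tips. Correlators without $B$ are therefore continuous at $s=0$.

If $X$ contains $B$, put its contour on the imaginary $w$ axis. The part near the tips is
\begin{equation}
\int\frac{dw}{2\pi i}\,\frac{b(w)}{\delta^2-w^2}=O(\delta^{-1})=O(s^{-1/3}),
\label{Bbound}
\end{equation}
because $b(w)$ is bounded there. This is integrable, and a width accompanying $B$ is always integrated over. Continuity at zero width also justifies the integration by parts in $Q[B(\mu+K)^{-1}]=1-\mu(\mu+K)^{-1}$ between a flag and an antiflag, with the other widths fixed.

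When widths become large, each group $\bar F(\text{Fock states})F$ keeps a fixed size. It can be expanded in local operators whose weights are bounded below. The resulting cylinder correlators grow at most like a power of the widths, while the measure $e^{-\mu s}ds$ decays exponentially. Thus the Fock space coefficients of $FX\bar F$ are finite.

\paragraph{The solution.}
We can now solve (\ref{ABC}) by
\begin{align}
\Sigma&=\cQ f=Qf+f\Psi_\sn,\label{Sig}\\
\Sigb&=\cQ(A\bar f)=\bar f-A\big(Q\bar f+\Psi_\sn\bar f-\bar fd\big).\label{Sigb}
\end{align}
Both fields are $\cQ$-exact and lie in the small Hilbert space, which gives $(B)$. Equation (\ref{cuntz}) implies $\bar f\Sigma=1$ and $(Q\bar f)\Sigma=-\Psi_\sn$, and we have $d\Sigma=0$. Therefore
\begin{equation}
\Sigb\Sigma=1-A(-\Psi_\sn+\Psi_\sn)=1,
\end{equation}
which is $(A)$. Finally, $\Tr[\Sigma X\Sigb]$ and $\Tr[X\Sigb\Sigma]$ are correlators on the same surfaces, which gives $(C)$.

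This completes the derivation of statement I. The solution is (\ref{g0}) with (\ref{u}), (\ref{f}), (\ref{Sig}) and (\ref{Sigb}). The GSO($-$) operators in $u$ come with odd Chan-Paton matrices on the $\sn$ part of the boundary, so $g_0$ obeys the GSO projection of $\sa$.

\subsection{Creation of D-branes in Berkovits' theory}

The construction of $\Sigma$ and $\Sigb$ did not use $\bar d$. It applies equally to the ordinary theory on $\sa$, with $d=0$ and $e$ omitted.

To keep the branes already present, we add the flags $F_1,\bar F_1$ whose insertion is the identity operator of $\sa$. They are closed under $Q$ and $\eta$. From (\ref{node}), (i) and (ii),
\begin{equation}
\bar F_1F_1=1,\qquad\bar F_1f=0,\qquad\bar fF_1=0,
\end{equation}
the last because the $\bar\sigma_i$ have positive weight. Together with (iii), these give $\bar F_1\Sigma=0$ and $\Sigb F_1=0$. The row $(F_1,\Sigma)$ and the column $(\bar F_1,\Sigb)^T$ therefore satisfy (\ref{ABC}), for the system $\sa\oplus\sn$ with background field $0\oplus\Psi_\sn$. The finiteness argument is unchanged.

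Now let $\sa=\sx\oplus\sm$, and let $u_\sm,u_\sn$ be the solutions (\ref{u}) on $\sm$ and $\sn$. Define
\begin{equation}
g_0=1+F_1(u_\sm-1_\sm)\bar F_1+\Sigma(u_\sn^{-1}-1_\sn)\Sigb .
\label{g1}
\end{equation}
Its inverse is obtained by inverting both $u$'s. As in section 3.2,
\begin{equation}
g_0^{-1}Qg_0=F_1\Psi_\sm\bar F_1-\Sigma\Psi_\sn\Sigb .
\label{Psi1}
\end{equation}
This is annihilated by $\eta$, so $g_0$ solves Berkovits' equation. Embed the fields of $\sx\oplus\sn$ with $(F_1,\Sigma)$, and call this map $\iota$ again. The steps leading to (\ref{main}) give
\begin{equation}
\boxed{\;S_Q^{(\sx\oplus\sm)}\big[g_0\hat h,\;g_0\,\iota(\psi)\,g_0^{-1}\big]
=M_\sm-M_\sn+S_Q^{(\sx\oplus\sn)}[h,\psi].\;}
\label{main2}
\end{equation}

The equations of the remaining blocks again hold identically. These blocks carry, on at least one side, one of the projectors
\[
F_1 1_\sm\bar F_1,\qquad R=1-F_1\bar F_1-\Sigma\Sigb .
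\]
The first is exact for the shifted kinetic operator, with homotopy $F_1A_\sm\bar F_1$. The second is annihilated by (\ref{Psi1}). The blocks between $R$ and $R$, or between $R$ and $\sx\oplus\sn$, are thus direct summands of ordinary open string complexes with the unshifted $Q$. Their cohomology is the image of the usual BRST cohomology, which is represented by Fock states, under multiplication by $R$.

This image is zero. First, $\Sigma\Sigb=Q(\Sigma A\Sigb)$ is exact. Next, let $\varphi,\varphi'$ be $Q$-closed Fock states in the small Hilbert space. Both $\langle\!\langle\varphi',F_1\bar F_1\varphi\rangle\!\rangle$ and $\langle\!\langle\varphi',\varphi\rangle\!\rangle$ are two-point functions on a smooth disk, and they differ only in the local coordinates. Changes of local coordinates are generated by $L_k=\{Q,b_k\}$, so the two are equal. Hence $\langle\!\langle\varphi',R\varphi\rangle\!\rangle=0$. The BPZ product is non-degenerate on cohomology, so $R\varphi$ is trivial. Right multiplication is treated in the same way. This establishes statement II.

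\section{Summary}

We have given a pregeometrical action (\ref{pre}) for open RNS superstring field theory, and a solution of it for every neutral D-brane system. The identity (\ref{main}) goes beyond \cite{Saka} in several respects. It holds for the action itself, it yields the $d=10$ covariant theory, and it includes non-BPS branes with their GSO($-$) fields. It also changes the boundary conditions and the number of branes, and it gives their tension.

The solution (\ref{g1}) does the same within Berkovits' theory. With $\sx$ empty, it shows that the theory on a neutral system contains the theory on any other that meets the condition of section 2. With $\sm$ empty, it creates any number of non-BPS branes and brane-antibrane pairs on a BPS brane.

\medskip

The reference boundary condition in (\ref{pre}) is auxiliary. Let $\sa'$ be another one that satisfies the same condition as $\sn$, and tensor the flags (\ref{f}) for $\sa'$ with the $2\times2$ unit matrix in place of $e$. Then $\Sigma=Qf$ and $\Sigb=\bar f-\bar d\,Q\bar f$ satisfy (\ref{ABC}) by (\ref{cuntz}). They embed the pregeometrical theory of $\sa'$ in that of $\sa$.

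\medskip

Unlike the pure ghost action, (\ref{pre}) refers to the closed string background through $Q$ as well as through the star product. Conjugation by a constant diagonal matrix replaces $d$ by $\lambda d$ for any $\lambda\neq0$. The kinetic operator thus becomes independent of the matter fields in the limit $\lambda\to\infty$, where the overall normalization of the action diverges. This is in line with the scaling argument of section 2.3.

\medskip

Three questions remain. Like Erler's tachyon vacuum, our solutions are not written in a form that obeys the reality condition. We have shown that their Fock space coefficients are finite, but have not studied convergence of the level expansion. Finally, we have related systems which differ by neutral ones, and not all systems with equal K-theory charge. That would require tachyon vacua for configurations such as a separated brane and antibrane, which are not universal.

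\end{document}
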